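\documentclass[12pt]{amsproc}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathscr{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Tight spectra of labelled spaces]{Labelled spaces over left cancellative categories and their tight spectra}
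\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boava, de Castro and Mortari described the tight filters of a weakly left resolving labelled space that is closed under relative complements. We remove both hypotheses, and allow the labels to lie in any finitely aligned left cancellative category. For cancellative categories we determine exactly when tightness can be tested one letter at a time, as in the original theorem. For labels in an Artin monoid, this happens if and only if the Coxeter diagram has no connected affine subdiagram with three or more vertices.
\end{abstract}

\maketitle

\section{Introduction}

Many C*-algebras built from combinatorial data have groupoid models. Exel \cite{Exel} showed how to obtain the unit space of such a model from an inverse semigroup, as the \emph{tight spectrum} of its idempotents. To work with the model, one needs to know what the tight filters are. For the \emph{labelled spaces} of Bates and Pask \cite{BP}, this was answered by Boava, de Castro and Mortari \cite[Theorem 6.7]{BCM}. A tight filter is a word together with a compatible sequence of ultrafilters of sets of vertices. Nothing more is asked of an infinite word. At the end of a finite word, each set in the ultrafilter must emit infinitely many letters or contain a nonempty member of the accommodating family that consists of sinks.

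That theorem has three restrictions: the space is weakly left resolving, the accommodating family is closed under relative complements, and the labels multiply freely. The later groupoid models for labelled spaces \cite{BCM2} and for Boolean dynamical systems \cite{COP,CK} also use Boolean algebras and free words. Spaces without complements appear in the appendix of \cite{BCP}, where the concern is to adjust the relations of the C*-algebra. In another direction, boundary paths have been described by means of \emph{exhaustive sets} for higher-rank graphs \cite{FMY}, topological higher-rank graphs \cite{Yeend} and left cancellative categories \cite{Spielberg,OP}; see \cite{XLi} for Garside categories. For higher-rank graphs it is enough to use exhaustive sets of edges \cite{RSY}.

Our first goal is to remove all three restrictions. We attach an inverse semigroup to an arbitrary labelled space over a left cancellative category $\Lambda$, and describe its tight filters when $\Lambda$ is finitely aligned (Theorem \ref{thm:main}). Ultrafilters of sets of vertices are replaced by the points of a space that we call the \emph{core}. The condition on the word involves only finite sets of \emph{letters}, which may be taken from any subset of $\Lambda$ that is \emph{separating}. Such subsets always exist, and the usual alphabets of free monoids and higher-rank graphs are examples.

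One would like every generating set to serve as an alphabet. Our second goal is to show that this is false, and to find the exact range of the theorem. Over a cancellative category, the description holds for all labelled spaces if and only if the category is finitely aligned and the alphabet is separating (Theorem \ref{thm:converse}); we do not know whether separation is necessary without right cancellation. We then settle the question for all Artin monoids. Their standard generators can be used if and only if the Coxeter diagram has no connected affine subdiagram with at least three vertices (Theorem \ref{thm:artin}). The proof relies on the finite Garside families of Dehornoy, Dyer and Hohlweg \cite{DDH,DH}. It also borrows the device of dividing a finite list by a first letter of one of its members from \cite{BLi,GLL}, where a different problem, the reduction of certain positivity conditions to generators, is studied.

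Section 2 fixes terminology and Section 3 constructs the inverse semigroup. Section 4 introduces the core. In Section 5 we describe the tight filters and recover the theorem of \cite{BCM}. Section 6 proves that the hypotheses are necessary, and Section 7 treats Artin monoids.

\section{Preliminaries}

\subsection{Categories and words}

Throughout, $\Lambda$ is a small category that is \emph{left cancellative}: $\alpha\beta=\alpha\gamma$ implies $\beta=\gamma$. Its set of identities is $\Lambda^0$. Each $\alpha\in\Lambda$ has an origin $o(\alpha)$ and a terminus $t(\alpha)$ in $\Lambda^0$, and $\alpha\beta$ is defined when $t(\alpha)=o(\beta)$. A product of subsets consists of those products that are defined. We write $\alpha\leq\beta$ if $\beta\in\alpha\Lambda$. The category is \emph{finitely aligned} if each set $\alpha\Lambda\cap\beta\Lambda$ has the form $D\Lambda$ with $D$ finite, possibly empty.

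\begin{definition}
A \emph{word} is a nonempty set $x\subseteq\Lambda$ that is hereditary ($\alpha\leq\beta\in x$ implies $\alpha\in x$) and directed (any two elements of $x$ have an upper bound in $x$).
\end{definition}

In a free monoid, these are the sets of beginnings of the finite and infinite words in the usual sense.

\begin{definition}\label{def:sep}
A set $\Sigma\subseteq\Lambda$ is \emph{separating} if, for every word $x$ and every finite set $D\subseteq\Lambda\setminus x$, there are $\alpha\in x$ and a finite set $T\subseteq t(\alpha)\Sigma$ such that
\[\alpha T\cap x=\emptyset\qquad\text{and}\qquad\alpha\Lambda\cap D\Lambda\subseteq\alpha T\Lambda.\]
\end{definition}

Thus any word that contains $\alpha$ and avoids $\alpha T$ also avoids $D$. The definition is modelled on the basis of cylinder sets for the path space of a higher-rank graph \cite{Webster}.

\begin{remark}\label{rmk:cofinal}
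If $\Lambda$ is finitely aligned, we may also require $\alpha\geq\alpha_0$ for any given $\alpha_0\in x$. To see this, apply the definition to the word $\{\beta\mid\alpha_0\beta\in x\}$ and a finite set $D'\subseteq t(\alpha_0)\Lambda$ with $\alpha_0\Lambda\cap D\Lambda=\alpha_0D'\Lambda$.
\end{remark}

\begin{proposition}\label{prop:closed}
Suppose that $\Sigma$ generates $\Lambda$, and that for all $a,b\in\Sigma$ there is a finite set $T\subseteq\Sigma\cup\Lambda^0$ with $a\Lambda\cap b\Lambda=aT\Lambda$. Then $\Sigma$ is separating.
\end{proposition}

\begin{proof}
By induction on the number of factors, the hypothesis remains true with any $\gamma\in\Lambda$ in place of $a$. Let $x$ and $D$ be given. We may discard the elements of $D$ whose origin is not that of the elements of $x$. For each remaining $\lambda\in D$ there are $p_\lambda\in x$ and $b_\lambda\in\Sigma$ with $p_\lambda b_\lambda\leq\lambda$ and $p_\lambda b_\lambda\notin x$. Choose $\alpha\in x$ above all the $p_\lambda$. Then $\alpha\Lambda\cap p_\lambda b_\lambda\Lambda=\alpha T_\lambda\Lambda$ for a finite set $T_\lambda\subseteq t(\alpha)(\Sigma\cup\Lambda^0)$. Since $x$ is hereditary, $\alpha T_\lambda\cap x=\emptyset$, and in particular $T_\lambda$ contains no identity. Take $T=\bigcup_\lambda T_\lambda$.
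\end{proof}

This applies to $\Sigma=\Lambda$ whenever $\Lambda$ is finitely aligned, to the letters of a free monoid, and to the edges of a finitely aligned higher-rank graph.

\subsection{Labelled spaces}

\begin{definition}
A \emph{labelled graph over $\Lambda$} is a set $\E^0$ of vertices, with a map $o:\E^0\to\Lambda^0$ and a relation $u\ar{\alpha}v$ on $\E^0$ for each $\alpha\in\Lambda$, such that
\begin{enumerate}[(i)]
\item for $e\in\Lambda^0$, we have $u\ar{e}v$ if and only if $u=v$ and $o(u)=e$;
\item if $\alpha\beta$ is defined, then $u\ar{\alpha\beta}w$ if and only if $u\ar{\alpha}v\ar{\beta}w$ for some $v$.
\end{enumerate}
It is \emph{left resolving} if $u\ar{\alpha}v$ and $u'\ar{\alpha}v$ imply $u=u'$.
\end{definition}

An ordinary labelled graph with alphabet $\A$ is a labelled graph over the free monoid $\A^*$, where $u\ar{\alpha}v$ means that some path from $u$ to $v$ has label $\alpha$. For $A\subseteq\E^0$ put
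\[r(A,\alpha)=\{v\mid u\ar{\alpha}v\text{ for some }u\in A\},\qquad r(\alpha)=r(\E^0,\alpha).\]
The set $r(r(A,\alpha),\beta)$ equals $r(A,\alpha\beta)$ if $\alpha\beta$ is defined, and is empty otherwise.

\begin{definition}
A \emph{labelled space over $\Lambda$} is a labelled graph with a family $\B$ of sets of vertices, each contained in some $r(e)$ with $e\in\Lambda^0$, such that $r(\alpha)\in\B$ and $r(A,\alpha)\in\B$ for all $\alpha\in\Lambda$ and $A\in\B$.
\end{definition}

We do not assume that $\B$ is closed under unions, intersections or complements, and we impose no resolving condition.

\subsection{Filters}

Let $E$ be a semilattice with $0$. A \emph{filter} is a nonempty subset of $E\setminus\{0\}$ that is closed upwards and under meets. An \emph{ultrafilter} is a maximal filter. Here, as for all spaces of subsets below, we use the topology of pointwise convergence of indicator functions. A set of elements below $p$ is a \emph{cover} of $p$ if every nonzero $q\leq p$ has nonzero meet with one of them. A filter is \emph{tight} if it intersects every finite cover of each of its members. We use two facts from \cite[Lemma 12.3 and Theorem 12.9]{Exel}.
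\begin{enumerate}[(F1)]
\item If $\xi$ is an ultrafilter and $p\notin\xi$, then $p\wedge q=0$ for some $q\in\xi$.
\item The space of tight filters, called the \emph{tight spectrum}, is the closure of the set of ultrafilters in the space of filters.
\end{enumerate}
In particular, the tight filters containing a given element form a compact open subset of the tight spectrum.

\section{Definition of the inverse semigroup}

Fix a labelled space over $\Lambda$, and put
\begin{gather*}
\Omega=\{(\beta,v)\mid\beta\in\Lambda,\ v\in r(\beta)\},\qquad
Z(\alpha)=\{(\beta,v)\in\Omega\mid\alpha\leq\beta\},\\
[A]=\{(\beta,v)\mid v\in r(A,\beta)\}\quad(A\in\B).
\end{gather*}
By left cancellation, $s_\alpha(\beta,v)=(\alpha\beta,v)$ defines a bijection $s_\alpha:[r(\alpha)]\to Z(\alpha)$. We write $s_\alpha O$ for the image of the part of a set $O$ that lies in the domain. The product $s_\alpha s_\beta$ is $s_{\alpha\beta}$ if $\alpha\beta$ is defined and is empty otherwise. Moreover,
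\begin{equation}\label{eq:move}
s_\beta^{-1}[A]=[r(A,\beta)],\qquad s_\alpha[A]\cap Z(\alpha\beta)=s_{\alpha\beta}[r(A,\beta)].
\end{equation}

\begin{definition}
The inverse semigroup $S$ of the labelled space is the inverse semigroup of partial bijections of $\Omega$ generated by the maps $s_\alpha$, the identity maps of the sets $[A]$ for $A\in\B$, and the empty map.
\end{definition}

We identify each idempotent with its domain, so that the meet in the semilattice $E(S)$ of idempotents is intersection. For a finite nonempty $\C\subseteq\B$, put $[\C]=\bigcap_{C\in\C}[C]$ and $r(\C,\beta)=\{r(C,\beta)\mid C\in\C\}$. An idempotent of the form $s_\alpha[\C]$ is called \emph{basic}. Adding $r(\alpha)$ to $\C$ does not change it. Note that $Z(\alpha)=s_\alpha[r(\alpha)]$ is basic.

\begin{lemma}\label{lem:basic}
If $\Lambda$ is finitely aligned, then every idempotent is a finite union of basic ones.
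\end{lemma}

\begin{proof}
Write $\alpha\Lambda\cap\beta\Lambda=\bigcup_{i=1}^n\gamma_i\Lambda$ with $\gamma_i=\alpha\alpha_i=\beta\beta_i$. By \eqref{eq:move},
\begin{align}
s_\alpha[\C]\cap s_\beta[\C']&=\textstyle\bigcup_i s_{\gamma_i}[r(\C,\alpha_i)\cup r(\C',\beta_i)],\label{eq:meet}\\
s_\beta^{-1}s_\alpha[\C]&=\textstyle\bigcup_i s_{\beta_i}[r(\C,\alpha_i)\cup\{r(\gamma_i)\}].\notag
\end{align}
Also $s_\beta s_\alpha[\C]$ is basic or empty. Hence the class of finite unions of basic sets is closed under preimages by the generators of $S$ and by their inverses. It contains the domains of these maps, so it contains the domain of every element of $S$.
\end{proof}

\begin{remark}\label{rmk:BCM}
Consider a weakly left resolving labelled space in the sense of \cite{BCM}, with alphabet $\A$ and accommodating family $\B_0$. Thus $\B_0$ is closed under finite unions and intersections, and $r(A\cap B,\alpha)=r(A,\alpha)\cap r(B,\alpha)$ for $A,B\in\B_0$. Take $\Lambda=\A^*$ and $\B=\B_0\cup\{\emptyset,\E^0\}$. Then $[A]\cap[B]=[A\cap B]$, and we can take $n\leq1$ in the proof above. So every idempotent is $s_\alpha[A]$ for some $A\in\B$ with $A\subseteq r(\alpha)$. If $A\neq\emptyset$, the points of this set with shortest first coordinate are the $(\alpha,v)$ with $v\in A$, so the set determines $\alpha$ and $A$. Formula \eqref{eq:meet} becomes the multiplication rule for the triples $(\alpha,A,\alpha)$ of \cite{BCM}.

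Therefore $E(S)$ is the semilattice of \cite{BCM}, with a greatest element $\Omega$ adjoined if $\E^0\notin\B_0$. In that case there is one extra filter, $\{\Omega\}$. The other filters form an open set, which is identified with the original space of filters in a way that preserves ultrafilters, and hence tightness.
\end{remark}

\section{States and filters in $E(S)$}

For $z\in\Omega$ let $\F_z=\{A\in\B\mid z\in[A]\}$. A \emph{state} is a nonempty subset of $\B$ in the closure of $\{\F_z\mid z\in\Omega\}$. Let $X$ be the space of states, ordered by inclusion. The sets
\[X_\alpha=\{\F\in X\mid r(\alpha)\in\F\}\]
are compact and open, and $X$ is the disjoint union of the $X_e$ with $e\in\Lambda^0$. As in \cite{BCM}, define
\[f_\alpha(\F)=\{A\in\B\mid r(A,\alpha)\in\F\}\qquad(\F\in X_\alpha).\]
This map is continuous, and $f_\alpha(\F_z)=\F_{s_\alpha z}$ by \eqref{eq:move}. By density, $f_\alpha$ maps $X_\alpha$ into $X_{o(\alpha)}$, and $f_e$ is the identity of $X_e$. Likewise, $f_\beta^{-1}(X_\alpha)=X_{\alpha\beta}$ and $f_\alpha f_\beta=f_{\alpha\beta}$ whenever $\alpha\beta$ is defined.

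\begin{lemma}\label{lem:states}
Let $\C\subseteq\B$ be finite and nonempty, and let $A\in\B$.
\begin{enumerate}[(i)]
\item Some state contains $\C$ if and only if $[\C]\neq\emptyset$. If $[\C]\subseteq[A]$, then every such state contains $A$. If $[\C]\cap[A]=\emptyset$, then none does.
\item If every finite subset of a nonempty family $\mathscr D\subseteq\B$ is contained in a state, then $\mathscr D$ is contained in a maximal state.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for the states $\F_z$ and involves only finitely many members of $\B$. In (ii), compactness gives a state containing $\mathscr D$. The union of a chain of states is its limit, so Zorn's lemma applies.
\end{proof}

\begin{definition}
The \emph{core} $Y$ is the closure in $X$ of
\[\{f_\beta(\G)\mid\beta\in\Lambda,\ \G\in X_\beta,\ \G\text{ a maximal state}\}.\]
We write $Y_\alpha=Y\cap X_\alpha$.
\end{definition}

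The core contains the maximal states. Each $Y_\alpha$ is compact, and $f_\alpha(Y_\alpha)\subseteq Y$ because $X_\alpha$ is open.

\begin{definition}
A \emph{complete family} is a pair $(x,\{\F_\alpha\}_{\alpha\in x})$, where $x$ is a word, $\F_\alpha\in X_\alpha$, and $\F_\alpha=f_\beta(\F_{\alpha\beta})$ whenever $\alpha\beta\in x$. We identify it with the subset $\{(\alpha,A)\mid\alpha\in x,\ A\in\F_\alpha\}$ of $\Lambda\times\B$.
\end{definition}

For a filter $\xi$ in $E(S)$, put
\[x(\xi)=\{\alpha\mid Z(\alpha)\in\xi\},\qquad\xi_\alpha=\{A\in\B\mid s_\alpha[A]\in\xi\},\]
and $\Psi(\xi)=(x(\xi),\{\xi_\alpha\}_{\alpha\in x(\xi)})$. As a subset of $\Lambda\times\B$, this is $\{(\alpha,A)\mid s_\alpha[A]\in\xi\}$, so $\Psi$ is continuous. From here to the end of Section 5, $\Lambda$ is finitely aligned.

\begin{lemma}\label{lem:shrink}
Let $\xi$ be an ultrafilter and $\alpha\in x(\xi)$. Given $p_1,\ldots,p_m\in\xi$ and idempotents $q_1,\ldots,q_n\notin\xi$, there is a basic set $s_{\alpha\beta}[\C]\in\xi$, with $r(\alpha\beta)\in\C$, that is contained in every $p_i$ and disjoint from every $q_j$.
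\end{lemma}

\begin{proof}
By (F1), some $q\in\xi$ is contained in $Z(\alpha)$ and in every $p_i$, and is disjoint from every $q_j$. By Lemma \ref{lem:basic} and \eqref{eq:meet}, $q=q\cap Z(\alpha)$ is a finite union of sets of the form $s_{\alpha\beta}[\C]$. They form a cover of $q$, so one of them is in $\xi$.
\end{proof}

\begin{proposition}\label{prop:family}
If $\xi$ is tight, then $\Psi(\xi)$ is a complete family with all its states in $Y$. The map $\Psi$ is injective on the tight spectrum.
\end{proposition}

\begin{proof}
If a member of $\xi$ is a finite union of idempotents, then one of them is in $\xi$. By Lemma \ref{lem:basic}, $\xi$ is therefore determined by the basic sets it contains, and hence by $\Psi(\xi)$. For the same reason $x(\xi)$ is nonempty, and it is directed by finite alignment. It is clearly hereditary. If $\alpha\beta\in x(\xi)$, then \eqref{eq:move} shows that $A\in\xi_\alpha$ if and only if $r(A,\beta)\in\xi_{\alpha\beta}$.

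It remains to prove that $\xi_\alpha\in Y_\alpha$ for $\alpha\in x(\xi)$. By (F2) and compactness of $Y_\alpha$, we may assume that $\xi$ is an ultrafilter. Take finitely many sets $A_i\in\xi_\alpha$, including $r(\alpha)$, and finitely many $B_j\in\B\setminus\xi_\alpha$. Apply Lemma \ref{lem:shrink} to the $s_\alpha[A_i]$ and the $s_\alpha[B_j]$. By \eqref{eq:move}, the resulting nonempty set $[\C]$ is contained in every $[r(A_i,\beta)]$ and is disjoint from every $[r(B_j,\beta)]$. Let $\G$ be a maximal state containing $\C$. By Lemma \ref{lem:states}, $f_\beta(\G)\in Y_\alpha$ contains every $A_i$ and no $B_j$. Thus $\xi_\alpha$ is in the closure of the compact set $Y_\alpha$.
\end{proof}

\begin{proposition}\label{prop:realize}
For every $\G\in Y_\alpha$ there is a tight filter $\xi$ with $\alpha\in x(\xi)$ and $\xi_\alpha=\G$.
\end{proposition}

\begin{proof}
The tight filters containing $Z(\alpha)$ form a compact set, so the states $\xi_\alpha$ they produce form a closed set. It is therefore enough to consider $\G=f_\beta(\HH)$ with $\HH\in X_{\alpha\beta}$ maximal. By Lemma \ref{lem:states}(i), finitely many of the sets $s_{\alpha\beta}[A]$ with $A\in\HH$ always have nonempty intersection. So all of them belong to one ultrafilter $\xi$. The state $\xi_{\alpha\beta}$ contains $\HH$, hence equals $\HH$, and $\xi_\alpha=f_\beta(\HH)$.
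\end{proof}

\section{Tight filters in $E(S)$}

The next definition adapts the exhaustive sets of \cite{RSY,Yeend} to the core. It makes sense without finite alignment.

\begin{definition}\label{def:boundary}
A set $T\subseteq\Lambda$ is \emph{exhaustive} for $U\subseteq Y$ if, whenever $\beta\in\Lambda$ and $\G\in Y_\beta$ satisfy $f_\beta(\G)\in U$, there are $\gamma\in t(\beta)\Lambda$ and $\HH\in Y_{\beta\gamma}$ with $\beta\gamma\in T\Lambda$ and $f_\gamma(\HH)=\G$.

For $\Sigma\subseteq\Lambda$, a complete family $(x,\{\F_\alpha\})$ is a \emph{$\Sigma$-boundary path} if, for every $\alpha\in x$,
\begin{enumerate}[(i)]
\item $\F_\alpha\in Y$;
\item $\alpha T\cap x\neq\emptyset$ for every finite set $T\subseteq t(\alpha)\Sigma$ that is exhaustive for some neighbourhood of $\F_\alpha$ in $Y$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:nec}
If $\xi$ is tight, then $\Psi(\xi)$ is a $\Sigma$-boundary path for every $\Sigma\subseteq\Lambda$.
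\end{proposition}

\begin{proof}
Only (ii) remains to be checked. Suppose that $\alpha\in x(\xi)$, that a finite set $T\subseteq t(\alpha)\Lambda$ is exhaustive for an open set $U\ni\xi_\alpha$ of $Y$, and that $\alpha T\cap x(\xi)=\emptyset$. These are open conditions on a tight filter, so we may assume that $\xi$ is an ultrafilter. Lemma \ref{lem:shrink} gives $s_{\alpha\beta}[\C]\in\xi$, with $r(\alpha\beta)\in\C$, disjoint from $Z(\alpha\lambda)$ for all $\lambda\in T$.

The state $\G=\xi_{\alpha\beta}\in Y_\beta$ contains $\C$, and $f_\beta(\G)=\xi_\alpha\in U$. Take $\gamma$ and $\HH$ as in Definition \ref{def:boundary}. Then $\HH$ contains $r(\C,\gamma)$, so $[r(\C,\gamma)]$ is a nonempty subset of $[r(\alpha\beta\gamma)]$. Hence
\[s_{\alpha\beta}[\C]\cap Z(\alpha\beta\gamma)=s_{\alpha\beta\gamma}[r(\C,\gamma)]\neq\emptyset.\]
But $Z(\alpha\beta\gamma)\subseteq Z(\alpha\lambda)$ for some $\lambda\in T$, which is a contradiction.
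\end{proof}

\begin{proposition}\label{prop:suf}
If $\Sigma$ is separating, then every $\Sigma$-boundary path is $\Psi(\xi)$ for some tight filter $\xi$.
\end{proposition}

\begin{proof}
Let $\pi=(x,\{\F_\alpha\})$ be a $\Sigma$-boundary path, and let $e$ be the identity in $x$. The tight filters containing $Z(e)$ form a compact set. So it suffices, given finitely many pairs $(\alpha_i,A_i)\in\Lambda\times\B$, to find such a filter $\eta$ for which $\Psi(\eta)$ and $\pi$ contain the same pairs from this list.

Let $D$ be the set of those $\alpha_i$ that are not in $x$. Choose $\alpha$ and $T$ for $x$ and $D$ as in Definition \ref{def:sep}. By Remark \ref{rmk:cofinal}, we may assume that each $\alpha_i\in x$ satisfies $\alpha=\alpha_i\delta_i$ for some $\delta_i$. The set
\[U=\{\F\in Y_\alpha\mid A_i\in f_{\delta_i}(\F)\Leftrightarrow A_i\in\F_{\alpha_i}\text{ for all $i$ with }\alpha_i\in x\}\]
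is a neighbourhood of $\F_\alpha$ in $Y$. Since $\alpha T\cap x=\emptyset$, the set $T$ is not exhaustive for $U$. Let $\beta$ and $\G$ witness this. Then $\G\in Y_{\alpha\beta}$, so Proposition \ref{prop:realize} gives a tight filter $\eta$ with $\alpha\beta\in x(\eta)$ and $\eta_{\alpha\beta}=\G$. As $\eta_\alpha=f_\beta(\G)\in U$, the families $\Psi(\eta)$ and $\pi$ agree at the pairs with $\alpha_i\in x$.

To deal with the other pairs, we show that $D\cap x(\eta)=\emptyset$. Otherwise an element of $D$ and $\alpha\beta$ have an upper bound $\alpha\beta\gamma\in x(\eta)$. It lies in $\alpha\Lambda\cap D\Lambda\subseteq\alpha T\Lambda$, so $\beta\gamma\in T\Lambda$. The state $\HH=\eta_{\alpha\beta\gamma}\in Y_{\beta\gamma}$ satisfies $f_\gamma(\HH)=\G$, contrary to the choice of $\beta$ and $\G$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a finitely aligned left cancellative category and let $\Sigma\subseteq\Lambda$ be separating. For every labelled space over $\Lambda$, the map $\Psi$ is a homeomorphism from the tight spectrum of $E(S)$ onto the space of $\Sigma$-boundary paths.
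\end{theorem}

\begin{proof}
By Propositions \ref{prop:family}, \ref{prop:nec} and \ref{prop:suf}, $\Psi$ is a continuous bijection. For each $e\in\Lambda^0$ it maps the compact set of tight filters containing $Z(e)$ onto the open set of boundary paths whose word contains $e$. These open sets cover the target, so the inverse is continuous.
\end{proof}

For a higher-rank graph, condition (ii) concerns only the colours in which the word is finite.

\begin{corollary}
Let $\Lambda$ be a finitely aligned $k$-graph with degree map $d=(d_1,\ldots,d_k)$, and let $(x,\{\F_\alpha\})$ be a complete family with states in $Y$. Let $J$ be the set of colours $j$ for which $d_j$ is bounded on $x$. The family comes from a tight filter if and only if, for every $\alpha\in x$ that maximizes all the $d_j$ with $j\in J$, no finite set of edges with origin $t(\alpha)$ and colours in $J$ is exhaustive for a neighbourhood of $\F_\alpha$.
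\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $\Sigma$ the set of edges. The condition is necessary because $\alpha T\cap x=\emptyset$ for each such set $T$. Conversely, suppose that (ii) fails for some $\alpha\in x$, a finite set $T$ of edges and a neighbourhood $U$. Choose $\alpha\beta\in x$ that maximizes the $d_j$ with $j\in J$ and has $d_i(\beta)\geq1$ for $i\notin J$. If an edge $b\in T$ of colour $i$ has a common extension with $\beta$, then $d_i(\beta)=0$, since otherwise $b\leq\beta$ and $\alpha b\in x$. Hence $\beta\Lambda\cap T\Lambda=\beta T'\Lambda$ for a finite set $T'$ of edges with colours in $J$. This set is exhaustive for the neighbourhood $Y\cap f_\beta^{-1}(U)$ of $\F_{\alpha\beta}$.
\end{proof}

Next we return to the setting of Remark \ref{rmk:BCM}, where the core can be eliminated from the statement. For $A,B\in\B$, say that $A$ \emph{escapes} $B$ if there are $\beta\in\A^*$ and a nonempty $C\in\B$ with $C\subseteq r(A,\beta)\setminus r(B,\beta)$. A filter $\xi$ in $E(S)$ has a finite or infinite word $\alpha$ in the usual sense. Write $\F_n=\xi_{\alpha_1\cdots\alpha_n}$, which is a filter in $\B$. Since all nonzero idempotents are basic, these data determine $\xi$, and they are compatible with the maps $f_b$ by \eqref{eq:move}. Recall that a filter in $\B$ is \emph{prime} if it contains $A$ or $B$ whenever it contains $A\cup B$.

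\begin{corollary}\label{cor:free}
For a weakly left resolving labelled space over a free monoid, as in Remark \ref{rmk:BCM}, the tight filters in $E(S)$ are the following.
\begin{enumerate}[(i)]
\item The filters with infinite word such that, for all $n\geq1$, $\F_n$ is prime and every $A\in\F_n$ escapes every $B\in\B\setminus\F_n$.
\item The filters with finite word $\alpha$ such that $\F_{|\alpha|}$ is prime and, for all $A\in\F_{|\alpha|}$ and $B\in\B\setminus\F_{|\alpha|}$, one of the following holds:
\begin{enumerate}[(a)]
\item $r(A,b)$ escapes $r(B,b)$ for infinitely many letters $b$;
\item $A\setminus B$ contains a nonempty member of $\B$ consisting of sinks.
\end{enumerate}
\end{enumerate}
\end{corollary}

\begin{proof}
The sets $\F_z$ are prime filters, and hence so are all states. In the space of prime filters, the sets $U(A,B)=\{\G\mid A\in\G,\ B\notin\G\}$ form a basis. By Lemma \ref{lem:states}, if a maximal state does not contain $B$, then it has a member disjoint from $B$. Moreover, each nonempty $C\in\B$ belongs to a maximal state. It follows that $U(A,B)$ contains some $f_\beta(\G)$ with $\G$ maximal if and only if $A$ escapes $B$. Thus the condition on $\F_n$ in (i) says that $\F_n\in Y$. Each of (a) and (b) implies that $A$ escapes $B$, so (ii) gives $\F_{|\alpha|}\in Y$. In both cases the earlier states are in $Y$ by invariance.

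Take $\Sigma=\A$. If $n<|\alpha|$, a set of letters exhaustive for a neighbourhood of $\F_n$ must contain $\alpha_{n+1}$, so Definition \ref{def:boundary}(ii) holds at this position. It remains to show that no finite set of letters is exhaustive for $U=U(A,B)\cap Y$ precisely when (a) or (b) holds. Let
\[L=\{b\in\A\mid f_b(Y_b)\cap U\neq\emptyset\}=\{b\in\A\mid r(A,b)\text{ escapes }r(B,b)\}.\]
Every exhaustive set of letters contains $L$, so none is finite in case (a). In case (b), a maximal state containing the given set of sinks lies in $U$ and in the image of no $f_b$, so no set of letters is exhaustive.

Conversely, suppose that $L$ is finite and not exhaustive. A witness must have $\beta$ empty, so the open set $U\setminus\bigcup_{b\in L}f_b(Y_b)$ is nonempty. It contains some $f_\beta(\G)$ with $\G$ maximal, and again $\beta$ must be empty. For each $b\in L$ there is $C_b\in\G$ with $r(C_b,b)=\emptyset$. Otherwise the sets $r(C,b)$ with $C\in\G$ would lie in a maximal state $\HH$, and $f_b(\HH)\supseteq\G$ would force $f_b(\HH)=\G$. Choose $C\in\G$ inside $A\setminus B$ and inside all the $C_b$. For every letter $b$ we have $r(C,b)\subseteq r(A,b)\setminus r(B,b)$, so $r(C,b)$ is empty for $b\notin L$ as well. Thus $C$ consists of sinks.
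\end{proof}

Suppose that $\B_0$ is closed under relative complements. Then $A\in\B_0$ escapes $B$ if and only if $A\not\subseteq B$, and a filter that meets $\B_0$ is prime if and only if it is an ultrafilter. In (ii) we may shrink $A$ to a member of $\B_0$ and replace the pair $(A,B)$ by $(A\setminus B,\emptyset)$. Corollary \ref{cor:free} then becomes \cite[Theorem 6.7]{BCM}. Without complements that statement is false, as the next example shows.

\begin{example}
Take two vertices $u$ and $v$, a loop labelled $a$ at each, and an edge from $u$ to $v$ labelled $b$. Let $\B=\{\emptyset,\{v\},\E^0\}$. The filter with word $aaa\cdots$ and $\F_n=\{\E^0\}$ for all $n$ is not an ultrafilter, since $\{v\}$ can be added to every $\F_n$. It is tight, because $\E^0$ escapes $\{v\}$ along $b$. If the edge labelled $b$ is deleted, the same data give a filter that is not tight.
\end{example}

\section{Necessity of the hypotheses}

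Call a labelled space \emph{full} if it is left resolving and $\B$ contains all subsets of each $r(e)$, $e\in\Lambda^0$. In a full space $[A]\cap[B]=[A\cap B]$. So for each vertex $u$, the set $\F^u=\{A\in\B\mid u\in A\}$ is a maximal state. If $u\ar{\gamma}v$, then $f_\gamma(\F^v)=\F^u$.

\begin{proposition}\label{prop:notfa}
If $\Lambda$ is not finitely aligned, then some full labelled space over $\Lambda$ has a tight filter $\xi$ for which $x(\xi)$ is not a word.
\end{proposition}

\begin{proof}
Take the full space with $\E^0=\Lambda$ and relations $\gamma v\ar{\gamma}v$. For $\mu\in\Lambda$, let $\xi^\mu$ be an ultrafilter containing the nonempty idempotent
\[s_\mu[\{t(\mu)\}]=\{(\mu\gamma,v)\mid\gamma v=t(\mu)\}.\]
This set lies in $Z(\mu)$, and it meets $Z(\delta)$ only if $\delta\leq\mu$. Hence $x(\xi^\mu)=\{\delta\mid\delta\leq\mu\}$.

Suppose that $M=\alpha\Lambda\cap\beta\Lambda$ is not of the form $D\Lambda$ with $D$ finite. For each finite $D\subseteq M$ we can pick $\mu\in M\setminus D\Lambda$, and then $x(\xi^\mu)$ contains $\alpha$ and $\beta$ and avoids $D$. By compactness, there is a tight filter $\xi$ such that $x(\xi)$ contains $\alpha$ and $\beta$ and avoids $M$.
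\end{proof}

\begin{proposition}\label{prop:notsep}
Suppose that $\Lambda$ is finitely aligned and also right cancellative, and that $\Sigma$ is not separating. Then some full labelled space over $\Lambda$ has a $\Sigma$-boundary path that does not come from a tight filter.
\end{proposition}

\begin{proof}
Let $x$ and $D$ violate Definition \ref{def:sep}. Let $e$ be the identity in $x$ and put $M=e\Lambda\cap D\Lambda$. Then $M\cap x=\emptyset$, and the choice $T=\emptyset$ shows that each element of $x$ lies below an element of $M$.

The vertices are the symbols $\langle\delta,\mu\rangle$ with $\delta\leq\mu\in M$. When $\delta\in x$, we identify all the symbols $\langle\delta,\mu\rangle$ and write $\langle\delta\rangle$ for the resulting vertex. Set $o(\langle\delta,\mu\rangle)=t(\delta)$ and
\[\langle\delta,\mu\rangle\ar{\gamma}\langle\delta\gamma,\mu\rangle\qquad\text{whenever }\delta\gamma\leq\mu.\]
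Since $x$ is hereditary, $\langle\delta\gamma,\mu\rangle=\langle\delta\gamma,\mu'\rangle$ implies $\langle\delta,\mu\rangle=\langle\delta,\mu'\rangle$. It follows that this is a labelled graph over $\Lambda$, and that it is left resolving by right cancellation. In the corresponding full space, $\pi=(x,\{\F^{\langle\alpha\rangle}\}_{\alpha\in x})$ is a complete family with states in $Y$.

Let $\alpha\in x$, and let $T\subseteq t(\alpha)\Sigma$ be finite with $\alpha T\cap x=\emptyset$. By the choice of $x$ and $D$, there is $\mu=\alpha\beta\in M\setminus\alpha T\Lambda$. The state $\G=\F^{\langle\mu,\mu\rangle}$ satisfies $f_\beta(\G)=\F^{\langle\alpha\rangle}$. If $f_\gamma(\HH)=\G$ for a state $\HH$, then $r(\{\langle\mu,\mu\rangle\},\gamma)\neq\emptyset$, so $\mu\gamma\leq\mu$. Then $\beta\gamma\notin T\Lambda$, since otherwise $\mu\in\alpha T\Lambda$. Thus $T$ is exhaustive for no neighbourhood of $\F^{\langle\alpha\rangle}$, and $\pi$ is a $\Sigma$-boundary path.

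Now let $p=[\{\langle e\rangle\}]$. We claim that the sets $p\cap Z(\lambda)$ with $\lambda\in D$ form a cover of $p$. If a basic set contains $(\beta,v)$ and $v\ar{\gamma}w$, then it contains $(\beta\gamma,w)$. By Lemma \ref{lem:basic}, the same is true of every idempotent. A nonzero idempotent $q\subseteq p$ contains a point $(\beta,\langle\beta,\mu\rangle)$, so it contains $(\mu,\langle\mu,\mu\rangle)$, which lies in $Z(\lambda)$ for some $\lambda\in D$. This proves the claim. A tight filter $\xi$ with $\Psi(\xi)=\pi$ would contain $p$, and hence some $Z(\lambda)$ with $\lambda\in D$. This contradicts $D\cap x=\emptyset$.
\end{proof}

Together with Theorem \ref{thm:main}, the two propositions give the exact range of our description.

\begin{theorem}\label{thm:converse}
Let $\Lambda$ be a cancellative small category and $\Sigma\subseteq\Lambda$. The following are equivalent:
\begin{enumerate}[(i)]
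\item for every labelled space over $\Lambda$, the image of the tight spectrum under $\Psi$ is the set of $\Sigma$-boundary paths;
\item the same holds for every full labelled space over $\Lambda$;
\item $\Lambda$ is finitely aligned and $\Sigma$ is separating.
\end{enumerate}
\end{theorem}

\section{Labels in an Artin monoid}

Let $(m_{st})$ be a Coxeter matrix on a set $I$, with Coxeter group $W$. The \emph{Artin monoid} $P$ has generators $I$ and a relation $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side, for each pair $s\neq t$ with $m_{st}<\infty$. Free monoids are the case in which there are no relations. We use the following results.
\begin{enumerate}[({A}1)]
\item $P$ is cancellative, and two elements with an upper bound have a least upper bound $a\vee b$. For $J\subseteq I$, the submonoid $P_J$ generated by $J$ is the Artin monoid of $J$, and is closed under divisors and joins \cite{BS}.
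\item Reduced expressions identify $W$ with a subset of $P$, whose elements are called \emph{reduced}. This subset is closed under left and right divisors and under joins, and $\leq$ restricts to the right weak order on it \cite{Michel,DDH}.
\item If $I$ is finite, there is a finite set $\Gamma\subseteq W$ that contains $I$ and is closed under joins and right divisors \cite{DDH}, \cite[Theorem 1.1]{DH}.
\end{enumerate}
In particular $P$ is finitely aligned. When $a\vee b$ exists, define $a\bs b$ by $a\vee b=a(a\bs b)$. Then $(aa')\bs b=a'\bs(a\bs b)$, each side being defined when the other is.

For finite $I$, let $W$ act in the standard way on the real vector space $V$ with basis $\{\varepsilon_s\}_{s\in I}$ and bilinear form $(\varepsilon_s|\varepsilon_t)=-\cos(\pi/m_{st})$; see \cite[Chapter 5]{Hum}. Let $N(w)$ be the set of positive roots that $w^{-1}$ makes negative, and let $\cone(R)$ be the set of nonnegative linear combinations of $R$.
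\begin{enumerate}[({A}1)]
\setcounter{enumi}{3}
\item For $a,b\in W$, we have $a\leq b$ if and only if $N(a)\subseteq N(b)$. If the product $ab$ is reduced, then $N(ab)=N(a)\sqcup aN(b)$. If $a\vee b$ exists, then $N(a\vee b)\subseteq\cone(N(a)\cup N(b))$ \cite[Proposition 2.8]{DH}.
\end{enumerate}
The \emph{height} $\hgt$ of a vector is the sum of its coordinates. There are only finitely many positive roots of height below any given bound, because their reflections lie in a compact subset of $GL(V)$, and $W$ is a discrete subgroup \cite[Section 6.2]{Hum}.

A finite subset $L\subseteq I$ with connected Coxeter diagram is \emph{affine} if the form is positive semidefinite and degenerate on the span $V_L$ of $\{\varepsilon_s\}_{s\in L}$. The group $W_L$ generated by $L$ is then a reflection group of a Euclidean space of dimension $|L|-1$, and its alcoves are simplices \cite[Chapter 4 and Section 6.5]{Hum}.

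\begin{lemma}\label{lem:periodic}
Let $I$ be finite, let $Q\subseteq W$ be finite, and let $t_1,t_2,\ldots$ be a sequence in $I$ with period $p\geq1$. In $P$, put $u_j=t_1\cdots t_j$ and $u=u_p$. Suppose that $u\bs w=w$ for all $w\in Q$, and that for each $j\geq0$ there is $w\in Q$ with $u_{j+1}\leq u_j\vee w$. Then $I$ has a connected affine subset with at least three elements.
\end{lemma}

\begin{proof}
Since $u^m\vee w=u^mw$ for all $m\geq0$, the joins $u_j\vee w$ exist. The hypotheses are unchanged if $p$ is replaced by a multiple. Put $R=\bigcup_{w\in Q}N(w)$. By induction, (A2) and (A4) show that every $u_j$ is reduced and that $N(u_j)\subseteq\cone(R)$. In particular $N(u^m)=\bigsqcup_{0\leq i<m}u^iN(u)$. So for $\rho\in N(u)$ the roots $u^m\rho$, $m\in\mathbb Z$, are distinct, positive for $m\geq0$ and negative for $m<0$. Consequently
\begin{equation}\label{eq:height}
\hgt(u^m\rho)\to\pm\infty\quad\text{as }m\to\pm\infty\qquad(\rho\in N(u)).
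\end{equation}

For $w\in Q$, the element $uw=u\vee w$ is reduced and lies above $w$. Hence $N(w)\subseteq N(u)\sqcup uN(w)$. Given $\rho\in N(w)$, either $u^{-i}\rho\in N(u)$ for some $i\geq0$, or all the $u^{-i}\rho$ stay in the finite set $N(w)$. In the first case $\rho\in N(u^m)$ for large $m$, and in the second case a power of $u$ fixes $\rho$. Replacing $u$ by a power, we may assume that
\begin{equation}\label{eq:dichotomy}
\text{every root in $R$ belongs to $N(u)$ or is fixed by $u$.}
\end{equation}

Let $K=\{t_1,\ldots,t_p\}$ and $R_K=R\cap V_K$. The set $\bigcup_mN(u^m)$ is infinite and lies in $V_K$. As $R$ consists of positive roots, this set lies in $\cone(R_K)$. Let $\mathcal T$ be the convex cone of linear functionals on $V_K$ that are negative at only finitely many positive roots. No member of $\mathcal T$ is negative at every root of $R_K$. Thus the image of $\mathcal T$ in $\mathbb R^{R_K}$ misses the open negative orthant. Separating these two convex cones, we find numbers $c_\rho\geq0$, not all zero, such that the nonzero vector
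\[\delta=\sum_{\rho\in R_K}c_\rho\rho\]
satisfies $h(\delta)\geq0$ for all $h\in\mathcal T$. For $y\in W_K$, the functional $v\mapsto\hgt(yv)$ belongs to $\mathcal T$. Therefore
\begin{equation}\label{eq:positive}
\hgt(y\delta)\geq0\qquad(y\in W_K).
\end{equation}

Take $y=u^{-m}$ with $m$ large. By \eqref{eq:height} and \eqref{eq:dichotomy}, we must have $c_\rho=0$ for $\rho\in N(u)$. So $u$ fixes every root with $c_\rho>0$, and it fixes $\delta$. Next let $\rho\in N(u)$, and take $y$ to be the reflection in $u^m\rho$. Since $(\delta|u^m\rho)=(\delta|\rho)$, inequality \eqref{eq:positive} reads
\[\hgt(\delta)-2(\delta|\rho)\hgt(u^m\rho)\geq0\qquad(m\in\mathbb Z).\]
By \eqref{eq:height}, this forces $(\delta|\rho)=0$. The set $N(u)$ consists of the roots $u_{j-1}\varepsilon_{t_j}$ for $1\leq j\leq p$. Each is $\varepsilon_{t_j}$ plus a combination of the $\varepsilon_{t_i}$ with $i<j$, except that a repeated letter may alter the coefficient of $\varepsilon_{t_j}$. Looking at the first occurrence of each letter, we see that $N(u)$ spans $V_K$. Thus $\delta$ is orthogonal to $V_K$.

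Choose $\rho_0$ with $c_{\rho_0}>0$. The support of a root is connected, so $\rho_0\in V_L$ for a connected component $L$ of $K$. The component $\delta_L=\sum_{s\in L}d_s\varepsilon_s$ of $\delta$ is nonzero, has $d_s\geq0$, is orthogonal to $V_L$ and is fixed by $u$. If $d_s=0$, then $(\varepsilon_s|\delta_L)=0$ gives $d_t=0$ for every neighbour $t$ of $s$ in $L$. Hence all the $d_s$ are positive. Any $v\in V_L$ can be written as $\sum_sz_sd_s\varepsilon_s$, and
\[(v|v)=-\tfrac12\sum_{s\neq t}(\varepsilon_s|\varepsilon_t)\,d_sd_t\,(z_s-z_t)^2\geq0.\]
So $L$ is affine. The vectors $\delta_L$ and $\rho_0$ are independent, because $(\rho_0|\rho_0)=1$. If $|L|\leq2$, then $u$ would fix $V_L$ pointwise. This is impossible, since $N(u)$ contains a root of $V_L$.
\end{proof}

\begin{proposition}\label{prop:noaffine}
If $I$ has no connected affine subset with at least three elements, then $I$ is separating in $P$.
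\end{proposition}

\begin{proof}
Let $x$ be a word and $D\subseteq P\setminus x$ a finite set. For $\lambda\in D$, choose $p_\lambda\in x$ and $b_\lambda\in I$ with $p_\lambda b_\lambda\leq\lambda$ and $p_\lambda b_\lambda\notin x$. Let $\alpha_0\in x$ be above all the $p_\lambda$. Choose a finite set $J\subseteq I$ such that $P_J$ contains $\alpha_0$ and $D$, and let $\Gamma$ be given by (A3) for $J$. For $\alpha\in x\cap P_J$ with $\alpha\geq\alpha_0$, let $Q_\alpha$ consist of those elements $\alpha\bs(p_\lambda b_\lambda)$ that are defined. Then
\[\alpha Q_\alpha\cap x=\emptyset,\qquad\alpha P\cap DP\subseteq\alpha Q_\alpha P.\]
If $s\in J$ and $w\in\Gamma$, then $s\bs w$ is in $\Gamma$ whenever it is defined. Writing $\alpha=p_\lambda\alpha'$, we have $\alpha\bs(p_\lambda b_\lambda)=\alpha'\bs b_\lambda$, so $Q_\alpha\subseteq\Gamma$.

Suppose that, for some such $\alpha$, each $w\in Q_\alpha$ has a letter $s\leq w$ with $\alpha s\notin x$. Then these letters form a set $T$ as in Definition \ref{def:sep}, and we are done.

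Otherwise, for each such $\alpha$ there is a letter $s\in J$ that lies below a member of $Q_\alpha$ and satisfies $\alpha s\in x$; here we use that $1\notin Q_\alpha$. Repeating this step gives an infinite sequence $\alpha_0<\alpha_1<\cdots$ in $x$. Since $\Gamma$ is finite, there are $n<n'$ with $Q_{\alpha_n}=Q_{\alpha_{n'}}$. Call this set $Q$. Let $t_1,\ldots,t_q$ be the letters added between $\alpha_n$ and $\alpha_{n'}$, and let $v$ be their product. The partial map $w\mapsto v\bs w$ sends the finite set $Q$ onto itself, so it is a permutation. Hence some positive power $u$ of $v$ satisfies $u\bs w=w$ for all $w\in Q$.

Extend $t_1,\ldots,t_q$ periodically, and put $u_j=t_1\cdots t_j$. The sets $\{u_j\bs w\mid w\in Q\}$ have period $q$, so each $t_{j+1}$ lies below some $u_j\bs w$. That is, $u_{j+1}\leq u_j\vee w$. Lemma \ref{lem:periodic}, applied to $J$, now contradicts the hypothesis.
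\end{proof}

\begin{proposition}\label{prop:affine}
If $I$ has a connected affine subset $L$ with $|L|\geq3$, then $I$ is not separating in $P$.
\end{proposition}

\begin{proof}
Let $W_L$ act on Euclidean space of dimension $|L|-1\geq2$, with fundamental alcove $C$. For $w\in W_L$, let $\mathcal N(w)$ be the set of walls separating $C$ from $wC$. Then $w\leq w'$ if and only if $\mathcal N(w)\subseteq\mathcal N(w')$. If $ws$ is reduced, then $\mathcal N(ws)$ is obtained from $\mathcal N(w)$ by adding a wall that supports a facet of $wC$.

There are finitely many classes of parallel walls. Fix one of them, and let $H_0$ and $H_1$ be the consecutive walls in it between which $C$ lies. As the dimension is at least $2$, there is a vector $v$ that is parallel to $H_0$ and to no wall of any other class. Fix a point $y$ inside $C$, and let $\mathcal W$ be the set of walls met by the ray $\{y+\tau v\mid\tau\geq0\}$. Put
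\[x=\{w\in W_L\mid\mathcal N(w)\subseteq\mathcal W\}.\]
This set is hereditary in $P$. It is directed because any finite subset of $\mathcal W$ is contained in $\mathcal N(w)\subseteq\mathcal W$ for an alcove $wC$ far enough along the ray. So $x$ is a word.

For $i=0,1$, choose a point $y_i$ in the interior of the adjacent strip on the other side of $H_i$. For large generic $\tau$, the point $y_i+\tau v$ lies inside an alcove $w_{i,\tau}C$. Considering each class of walls in turn, we see that
\[H_i\in\mathcal N(w_{i,\tau})\subseteq\mathcal W\cup\{H_i\},\]
and that $\mathcal N(w_{i,\tau})$ eventually contains any given finite subset of $\mathcal W$. Let $\lambda_i$ be one of these elements $w_{i,\tau}$, and put $D=\{\lambda_0,\lambda_1\}$. Then $D\cap x=\emptyset$. For each $\alpha\in x$, the join $\alpha\vee\lambda_i$ exists in $W_L$ and satisfies $\mathcal N(\alpha\vee\lambda_i)\subseteq\mathcal W\cup\{H_i\}$.

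Suppose that $\alpha$ and $T\subseteq I$ were as in Definition \ref{def:sep}. For each $i$ there would be $s\in T$ with $\alpha s\leq\alpha\vee\lambda_i$ and $\alpha s\notin x$. The wall added in passing from $\mathcal N(\alpha)$ to $\mathcal N(\alpha s)$ would have to be $H_i$. So both $H_0$ and $H_1$ would support facets of $\alpha C$. But a simplex of dimension at least $2$ has no parallel facets.
\end{proof}

Combining these two propositions with Theorem \ref{thm:converse} gives our last result.

\begin{theorem}\label{thm:artin}
Let $P$ be an Artin monoid with standard generating set $I$. The following are equivalent:
\begin{enumerate}[(i)]
\item for every labelled space over $P$, the map $\Psi$ is a homeomorphism from the tight spectrum onto the space of $I$-boundary paths;
\item $I$ is separating;
\item the Coxeter diagram has no connected affine subdiagram with three or more vertices.
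\end{enumerate}
\end{theorem}

Condition (iii) holds for free monoids, for right-angled Artin monoids, for those of finite type, and whenever $W$ contains no copy of $\mathbb Z^2$. When it fails and $I$ is finite, a larger finite alphabet can still be used: the set $\Gamma$ of (A3) is separating by Proposition \ref{prop:closed}.

\begin{example}
The smallest diagrams excluded by (iii) have three vertices. For type $\tilde A_2$ we have
\[P=\langle a,b,c\mid aba=bab,\ bcb=cbc,\ cac=aca\rangle.\]
No relation applies to $abcabc\cdots$, so its beginnings form a word $x$. Take $D=\{b,ac\}$. As $\alpha$ runs through $x$, the set $\{\alpha\bs\lambda\mid\lambda\in D\}$ cycles through
\[\{b,ac\},\qquad\{ba,c\},\qquad\{a,cb\}.\]
At every stage, the only first letter of the element of length two is the next letter of $x$. Thus $x$ and $D$ violate Definition \ref{def:sep}. Proposition \ref{prop:notsep} turns them into a left resolving labelled space with a complete family that passes every test by letters and yet does not come from a tight filter.
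\end{example}

\end{document}
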